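\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\crs}{cr}

\begin{document}

\title{The Weisfeiler-Leman dimension of graphs\\ of bounded chord width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph has chord width at most $p$ if it decomposes along a tree so that the branches at each node are joined like chords of a circle, up to a perturbation of rank $p$. Graphs of bounded rank width and low-rank perturbations of circle graphs have bounded chord width. These are the two kinds of graphs from which all graphs with an excluded vertex-minor are expected to be built. We prove that the Weisfeiler-Leman dimension of a graph of chord width $p$ is at most $2^{O(p)}$. In particular, isomorphism is decidable in polynomial time for each fixed $p$.
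\end{abstract}

\section{Introduction}

The $d$-dimensional Weisfeiler-Leman algorithm ($d$-dim WL) refines a coloring of the $d$-tuples of vertices until it is stable, and compares graphs by the resulting color statistics. The WL-dimension of a graph $G$ is the least $d$ for which the algorithm tells $G$ from every graph not isomorphic to it. The WL-dimension of a class is the supremum over its members. It is infinite for the class of all graphs \cite{CFI}, and one would like to know for which classes it is finite.

For sparse graphs the main answer is Grohe's theorem that every proper minor-closed class has finite dimension \cite{Grohe}. Less is known for dense graphs. Grohe and Neuen \cite{GN} proved that graphs of rank width $r$ have dimension at most $3r+4$, and Kalampakas \cite{Kal} lowered this to $3r+1$. For $r=1$, that is, for distance-hereditary graphs, Gavrilyuk, Nedela and Ponomarenko \cite{GNP} found the exact value~$2$. Permutation graphs have unbounded rank width but finite dimension \cite{Gru,GGP}.

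The dense counterpart of a minor is a \df{vertex-minor}. It is obtained by deleting vertices and by local complementations, each of which complements the subgraph induced on the neighborhood of a vertex. A vertex-minor-closed class has bounded rank width exactly when it omits some circle graph \cite{GKMW}. So the theorem of Grohe and Neuen stops just short of the circle graphs. Their dimension is asked for in \cite{KKZ}, and we know of no published bound on it.

What lies beyond the circle graphs is the subject of a conjecture of Geelen, see \cite{McC}. A \df{rank-$p$ perturbation} of a graph is obtained by adding to its adjacency matrix a symmetric matrix of rank at most $p$ over $\F$, and then clearing the diagonal. The conjecture says that graphs with an excluded vertex-minor decompose, along cuts of small rank, into low-rank perturbations of circle graphs. The following definition is modeled on this picture.

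\begin{definition}\label{def:model}
A \df{chord model of rank $p$} of a graph $G=(V,E)$ with adjacency matrix $A$ consists of
\begin{itemize}
\item a partition of $V$ into \df{patches};
\item finitely many distinct \df{points} on a circle, each assigned to one patch, with at most three points for each patch;
\item for each vertex $v$, a \df{label} $\sigma(v)$, which is either empty or a pair of points of its patch, and a \df{weight} $c(v)\in\Gamma$, where $\Gamma$ is an $\F$-space of dimension at most $p$ with a symmetric bilinear form.
\end{itemize}
It is required that
\begin{equation}\label{eq:model}
A(u,v)=\crs(u,v)+\ip{c(u)}{c(v)}\qquad\text{for all $u,v$ in different patches},
\end{equation}
where $\crs(u,v)=1$ if $\sigma(u)$ and $\sigma(v)$ are crossing chords, and $\crs(u,v)=0$ otherwise. Adjacency inside a patch is arbitrary.

The \df{chord width} of $G$ is the least $p$ for which $V$ is the leaf set of a tree with this property: at every inner node, the leaf sets of the branches are the patches of a chord model of rank $p$.
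\end{definition}

Our main result is the following. Here and below, $O(p)$ stands for $O(p+1)$.

\begin{maintheorem}\label{th:main}
The WL-dimension of the class of vertex-colored graphs of chord width at most $p$ is at most $2^{O(p)}$.
\end{maintheorem}

Thus a fixed level of WL tests isomorphism of these graphs in polynomial time, without being given a tree or a model. Graphs of rank width $r$ have chord width at most $3r$, and taking vertex-minors at most doubles the chord width (Proposition~\ref{prop:width}). So the theorem contains the finiteness results for rank width and for permutation graphs, with larger constants. It also gives the following.

\begin{corollary}\label{cor:main}
The class of all vertex-minors of rank-$p$ perturbations of circle graphs has WL-dimension at most $2^{O(p)}$. In particular, circle graphs have finite WL-dimension.
\end{corollary}

The number three in Definition~\ref{def:model} cannot be increased (Remark~\ref{rem:four}). The dimension grows at least linearly in $p$, because it does so for rank width \cite{Kal}.

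We do \emph{not} prove that every proper vertex-minor-closed class has finite dimension. Theorem~\ref{th:main} reduces this dense analogue of Grohe's theorem to a purely structural statement, namely that such a class has bounded chord width. A local version of that statement is enough (Theorem~\ref{th:local}). Geelen, McCarty and Wollan have announced a structure theorem for excluded vertex-minors, see \cite{BGMMW}. Its statement was not available to us, and nothing here depends on it.

The proof studies equitable partitions, one \emph{cell} at a time. A cell is a maximal union of classes linked by pairs that are neither complete nor empty. We show that once boundedly many vertices of a chord model are individualized, every cell lies on the small side of a cut of bounded rank. This plays the role that individualizing three vertices plays for 3-connected planar graphs \cite{KPS}. The main difficulty is that the algorithm sees neither the patches nor the weights, and automorphisms need not preserve them. The passage from small cells to the dimension uses the split pairs and flips of \cite{GN}. It keeps the boundary small by balanced cuts, as in \cite{OS}.

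Section~\ref{sec:pre} collects the background, and Section~\ref{sec:game} treats the pebble game. Equitable partitions of a chord model are analyzed in Sections~\ref{sec:plain} and~\ref{sec:cells}. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}.

\section{Cuts, Equitable partitions, Chord width}\label{sec:pre}

\subsection{Notation}
Graphs are finite and simple, and matrices are over $\F$. The \df{cut-rank} $\rho(Y)$ of $Y\subseteq V$ is the rank of $A[Y,V\setminus Y]$. A \df{split pair} for $Y$ is a pair of tuples $(\bar a,\bar b)$ indexing a row basis and a column basis of this matrix. For $W\subseteq V$, a set $Y$ is \df{$W$-balanced} if each of $Y$ and $V\setminus Y$ contains at most $2|W|/3$ vertices of $W$.

\subsection{Equitable partitions and cells}
A partition $\pi$ of $V$ is \df{equitable} if, for any two classes $X,X'$, all vertices of $X$ have the same number of neighbors in $X'$. Two disjoint sets, or a vertex and a set, are \df{homogeneous} if $A$ is constant between them. Two distinct classes are \df{linked} if they are not homogeneous. A union of classes is \df{connected} if its classes form a connected graph under this relation. The maximal connected unions are the \df{cells}.

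A singleton class is a cell. The other cells are \df{nontrivial}. Each cell of a finer equitable partition lies in a cell of $\pi$. We often use two facts about a biregular pair $X,X'$.
\begin{itemize}
\item[(E1)] If one vertex of $X$ is homogeneous to $X'$, then the pair is homogeneous.
\item[(E2)] There are no partitions $X=X_1\cup X_2$ and $X'=X_1'\cup X_2'$ into nonempty sets with $A=1$ on $X_1\times X_2'$ and $A=0$ on $X_2\times X_1'$.
\end{itemize}
For (E2), the common degree in $X$ would equal $|X_2'|$. Then $X_1'$ would have no neighbors in $X$, while $X_2'$ has some.

\begin{lemma}\label{lem:hull}
Let $(\bar a,\bar b)$ be a split pair for $Y$, and let $W\subseteq V$. Suppose that the vertices of $\bar a$, $\bar b$ and $W$ are singletons of an equitable partition. Then there is a union of cells $Y^+\supseteq Y$ with $\rho(Y^+)\le\rho(Y)$ and $Y^+\cap W=Y\cap W$.
\end{lemma}
\begin{proof}
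Put $f(u,v)=A[u,\bar b]\,A[\bar a,\bar b]^{-1}A[\bar a,v]$. This matrix has rank at most $\rho(Y)$ and is constant on each product of two classes. It agrees with $A$ on $Y\times(V\setminus Y)$. Draw an arrow $u\to v$ whenever $u\ne v$ and $A(u,v)\ne f(u,v)$.

Let $Y^+$ be the set of vertices from which $W\setminus Y$ cannot be reached. It contains $Y$, and it is a union of classes by equitability. No arrow leaves it, so $A=f$ on $Y^+\times(V\setminus Y^+)$. The assertions follow.
\end{proof}

For a colored graph and a tuple $\bar a$, let $\pi(\bar a)$ be the coarsest equitable partition that refines the coloring and has the entries of $\bar a$ as singletons. A \df{flip} with respect to a partition complements the adjacency between some pairs of classes and inside some classes.

\begin{lemma}[{\cite[Lemma~3.6]{GN}}]\label{lem:flip}
Let $(\bar a,\bar b)$ be a split pair for $Y$. Then $Y$ is a union of connected components of some flip of $G$ with respect to $\pi(\bar a\bar b)$.
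\end{lemma}

\subsection{The pebble game}
In a round of the bijective $k$-pebble game on $G$ and $G'$, Spoiler picks up a pair of pebbles and Duplicator chooses a bijection $V\to V'$. Spoiler then puts the pair on a vertex and its image. He wins when the pebbles fail to define a partial isomorphism. Duplicator has a winning strategy if and only if the $(k-1)$-dim WL does not distinguish the graphs \cite{CFI,Hella}.

Suppose that a position $(\bar a,\bar a')$ with at most $k-2$ pairs is winning for Duplicator. Then color refinement gives a correspondence $X\mapsto X'$ between the classes of $\pi(\bar a)$ and $\pi(\bar a')$. It preserves colors, pebbles, sizes and degrees, and is compatible with removing pebbles. Duplicator's next bijection maps each $X$ onto $X'$.

\subsection{Chord width}
By \eqref{eq:model}, a patch of a chord model of rank $p$ has cut-rank at most $p+2$.

\begin{proposition}\label{prop:width}
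\begin{itemize}
\item[$(1)$] A rank-$p$ perturbation of a circle graph has chord width at most $p$.
\item[$(2)$] A graph of rank width $r$ has chord width at most $3r$.
\item[$(3)$] A vertex-minor of a graph of chord width $p$ has chord width at most $2p$.
\end{itemize}
\end{proposition}
\begin{proof}
A symmetric matrix of rank $p$ is a Gram matrix of vectors in a $p$-dimensional space. For (1), take a star as the tree. For (2), take a rank decomposition and use no points: at each node, the entries of $A$ between different branches form a matrix of rank at most $3r$.

For (3), deleting vertices does not increase the width. So it suffices to turn a model of rank $p$ into one of rank $2p$, with the same patches, after any sequence of local complementations.

First let $p=0$, and complement locally at a vertex $v$ of a patch $J$. If $\sigma(v)$ is empty, keep the model. Otherwise, reverse an open arc bounded by $\sigma(v)$ that contains no point of $J$. For each neighbor $u\in J$ of $v$, replace $\sigma(u)$ by $\sigma(u)\triangle\sigma(v)$. This is a model of rank $0$ of the new graph.

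In general, let $A_0$ be the sum of $A$ and the Gram matrix of the weights. Its graph, with the diagonal ignored, has a model of rank $0$. For a symmetric matrix $M$, put $L(M)=\{(x,Mx):x\in\F^V\}$. The graphs of two such matrices are related by local complementations if and only if their spaces lie in one orbit of $\mathrm{GL}_2(\F)^V$ \cite{Bou}.

Let $L(\tilde A)=gL(A)$. The space $L=gL(A_0)$ meets $L(\tilde A)$ in codimension at most $p$. Hence $N=\{z:(0,z)\in L\}$ has dimension $d\le p$. Choose $d$ vertices on which $N$ projects bijectively, and swap the two coordinates at each of them. The first components of $L$ form $N^\perp$, so the swaps turn $L$ into a space $L(A_1)$. By the case $p=0$, the graph of $A_1$ has a model of rank $0$ with the given patches. Each swap fixes a hyperplane, so $\tilde A+A_1$ has rank at most $2p$.
\end{proof}

\begin{remark}\label{rem:four}
Suppose that a patch could have four points. Given any graph, represent its vertices by chords placed side by side, each forming its own patch. For an edge $xy$, take a patch of two adjacent vertices, whose labels are short chords around an end of $x$ and around an end of $y$. Nest the short chords around each end. This represents the graph with all edges subdivided twice, with rank $0$ and patches of size at most two. Such graphs have unbounded WL-dimension by \cite{CFI}.
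\end{remark}

\section{Small cells and the pebble game}\label{sec:game}

Call $G$ \df{$m$-reducible} if for each $W\subseteq V$ there is a set $T$ of at most $m$ vertices with the following property. In every equitable partition with the vertices of $W\cup T$ as singletons, each nontrivial cell lies in a set $Y$ such that
\[
\rho(Y)\le m\qquad\text{and}\qquad |Y\cap W|\le 2|W|/3+1 .
\]

\begin{proposition}\label{prop:game}
An $m$-reducible graph, with any vertex coloring, has WL-dimension at most $25m+40$.
\end{proposition}
\begin{proof}
Put $r=6m+9$ and $k=4r+m+5=25m+41$. Suppose that $G\not\cong G'$ and that Duplicator follows a winning strategy in the $k$-pebble game.

Given a position, call a cell $Z$ \emph{bad} if no isomorphism $G[Z]\to G'[Z']$ respects the correspondence of classes. Isomorphisms of cells combine to an isomorphism of their union. Hence the empty position has a bad cell. Also, a bad cell still contains a bad cell after more pebbles are placed.

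Spoiler maintains a set $X$ with $\rho(X)\le r$ that contains a bad cell $Z$. The pebbles lie on a split pair $(\bar a,\bar b)$ for $X$ and on at most one further vertex. Initially $X=V$. We show that he can always make $X$ smaller, which is absurd.

A bad cell is nontrivial. Let $T$ be the set given by reducibility for $W=\bar b$. Let $T_1$ consist of $T$, the further pebbled vertex, and one vertex of $Z$. Spoiler pebbles $T_1$. Now $Z$ contains a bad cell $Z_1$, and $Z_1\subseteq Y$ with $Y$ as in the definition. Put
\[
X_1=(X\cap Y)\setminus T_1 .
\]
Then $Z_1\subseteq X_1\subsetneq X$. On the rows of $X$, each column outside $X$ is a sum of columns of $\bar b$. Therefore
\[
\rho(X_1)\le\rho(Y)+|Y\cap\bar b|+|T_1|\le m+(2r/3+1)+(m+2)=r .
\]
The rows of $\bar a\cap X_1$ are independent on $V\setminus X_1$. So $X_1$ has a split pair $(\bar a_1,\bar b_1)$ with $\bar a\cap X_1\subseteq\bar a_1$. Spoiler pebbles it. The resulting partition $\pi_2$ has a bad cell $Z_2\subseteq X_1$.

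Take the flip given by Lemma~\ref{lem:flip} for $X_1$, and apply the corresponding flip to $G'$. Let $D\subseteq X_1$ be the union of the components that meet $Z_2$. It is a union of classes of $\pi_2$, and the corresponding set $D'$ is a union of components as well. With the colors of $\pi_2$, the graphs on $D$ and $D'$ are not isomorphic. Duplicator's bijection maps $D$ onto $D'$. Counting the vertices in components of each isomorphism type gives $v\in D$ whose component $C$ is not isomorphic to the component $C'$ of its image. Spoiler pebbles $v$, obtaining a partition $\pi_3$. He then removes all pebbles except those on $\bar a_1$, $\bar b_1$ and $v$.

The set $C$ is a union of cells of $\pi_1=\pi(\bar a_1\bar b_1v)$. The vertices that have lost their pebbles lie outside $X_1$. The partition that agrees with $\pi_1$ on $C$ and is discrete elsewhere is equitable, so $\pi_3$ and $\pi_1$ agree on $C$. Corresponding classes have equal sizes, so the same holds on $C'$. If no cell of $\pi_1$ in $C$ were bad, some isomorphism $C\to C'$ would respect $\pi_3$, and hence $\pi_2$. Thus $X_1$ contains a bad cell of $\pi_1$, as required.

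At most $4r+m+3=k-2$ pairs were on the board at any time.
\end{proof}

\section{Plain classes}\label{sec:plain}

In Sections~\ref{sec:plain} and~\ref{sec:cells}, the graph $G$ has a fixed chord model of rank $p$ with at least one nonempty label. The points of $\sigma(v)$ are the \df{ends} of $v$, and the ends of a set are those of its vertices. We delete the points that are not ends. We also assume that the weights span $\Gamma$ and that the form is nondegenerate, by passing to their span modulo its radical. Since a patch has at most three points, \emph{any two nonempty labels in one patch share a point}.

\subsection{Marked patches}
We choose a set $T_0$ of vertices in three steps.
\begin{enumerate}
\item Take vertices whose weights form a basis of $\Gamma$, and one vertex with a nonempty label. Cut the circle just before an end of the latter. Every label now has a \df{span}, which is a closed interval or is empty.
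\item For each $c\in\Gamma$, list the vertices of weight $c$, first those with empty labels and then the others in the order of their right ends. Go through the list. Take a vertex if its patch contains no vertex already taken for $c$, and its span contains no end of such a vertex. Stop when seven are taken.
\item Let $Q$ be the set of points of the patches met so far. The components of the circle minus $Q$ are the \df{sectors}. For any two distinct sectors and any $c\in\Gamma$, take a vertex of weight $c$ with an end in each of them, if there is one.
\end{enumerate}
Then $|T_0|\le2^{O(p)}$. A patch is \df{marked} if it meets $T_0$. An arc of the circle is \df{clean} if it contains no point of a marked patch.

From now on, $\pi$ is any equitable partition in which the vertices of $T_0$ are singletons. A class is \df{plain} if its vertices have the same weight, and \df{mixed} otherwise. A weight $c$ is \df{tame} if $v\mapsto\ip{c}{c(v)}$ is constant on every class. A vertex is \df{local} if its patch is unmarked and its label is empty or lies in one sector.

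\begin{lemma}\label{lem:marks}
\begin{itemize}
\item[$(1)$] Two vertices of one class have equal weights if both are local, or if both lie in unmarked patches and have their ends in the same two sectors.
\item[$(2)$] The weight of a local vertex is tame.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The two vertices have the same adjacencies to the vertices of Step~1, and the same crossings with them. Use \eqref{eq:model} and nondegeneracy.

(2) Step~2 would not reject a local vertex of weight $c$. So it took seven vertices $u_i$ of this weight. They lie in distinct patches and have disjoint spans. For any vertex $v$, we therefore have $A(u_i,v)=\ip{c}{c(v)}$ for at least four values of $i$. Each $A(u_i,\cdot)$ is constant on classes, and so is their majority.
\end{proof}

\subsection{Visible gaps and splitting}
A \df{gap} is a position on the circle that is not a point of the model. For an arc $I$ between gaps $s$ and $t$, let $\chi_I(v)=\chi_{st}(v)$ be the number of ends of $v$ in $I$, modulo $2$. A class is \df{even} or \df{odd} on $I$ if $\chi_I$ is identically $0$ or identically $1$ on it.

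Let $Z$ be a union of classes. A finite set $S$ of gaps is \df{visible} on $Z$ if there are \df{offsets} $\gamma(s)\in\Gamma$, $s\in S$, such that
\begin{equation}\label{eq:visible}
v\mapsto\chi_{st}(v)+\ip{\gamma(s)+\gamma(t)}{c(v)}\quad\text{is constant on each class in $Z$}
\end{equation}
for all $s,t\in S$. To add a gap $t$, it suffices to check this for one $s\in S$.

The \df{arcs of $S$} are the components of the circle minus $S$. The \df{type} of a vertex is the set of arcs of $S$ that contain exactly one of its ends. By \eqref{eq:visible}, all vertices of a plain class in $Z$ have the same type. The class is \df{long} if this type is a pair, and \df{short} if it is empty.

We shall need to place gaps inside patches. Let $o,q$ be points of an unmarked patch $J$, where $o$ is not an end of $Z$. To \df{split} $q$, restrict the model to $Z\cup T_0$, delete $o$, and replace $q$ by two consecutive points $q^-,q^+$. Each label $\{q,r\}$ becomes $\{q^-,r\}$ or $\{q^+,r\}$. Each empty label in $J$ stays empty or becomes $\{q^-,q^+\}$.

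Crossings between different patches do not change, and $J$ still has at most three points. Lemma~\ref{lem:marks} and the property ensured by Step~3 remain valid. A \df{model on $Z$} is any model of $G[Z\cup T_0]$ obtained by successive restrictions and splittings.

\begin{lemma}\label{lem:split}
Let $S$ be visible on $Z$, and let $o,q$ be points of an unmarked patch $J$. Suppose that
\begin{itemize}
\item $o$ is joined to some $s\in S$ by a closed arc containing no end of $Z$;
\item $\{o,q\}$ is the symmetric difference of the labels of a set $g\subseteq J\setminus Z$, and each vertex of $g$ is homogeneous to every class in $Z$.
\end{itemize}
Then $q$ can be split so that a gap $t$ between $q^-$ and $q^+$ may be added to $S$, with offset $\gamma(s)+c(g)$, where $c(g)=\sum_{u\in g}c(u)$. This can be done in several distinct patches at once.
\end{lemma}
\begin{proof}
The function $h(v)=\sum_{u\in g}A(u,v)$ is constant on each class in $Z$. For $v\in Z\setminus J$, equation \eqref{eq:model} gives $h(v)=\chi_{st}(v)+\ip{c(g)}{c(v)}$. For $v\in Z\cap J$, the label avoids $o$, so it is empty or contains $q$. Its two possible replacements give different values of $\chi_{st}(v)$. Choose the one for which the same equation holds. These choices do not affect $\chi$ for any pair of gaps other than $t$.
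\end{proof}

\subsection{Chains of classes}
The next lemma says that a chain of linked classes can change its type only by passing through a single patch.

\begin{lemma}\label{lem:chain}
Let $X_0,\dots,X_m$, $m\ge1$, be disjoint nonempty vertex sets of a graph. Suppose that any two of them form a biregular pair, and that consecutive ones are not homogeneous. Let the vertices have patches and labels as in Definition~\ref{def:model}, with the points lying in three intervals $L<I<R$ of a line. Assume that
\begin{itemize}
\item labels in $X_0$ join $L$ to $I$, labels in $X_m$ join $I$ to $R$, and all other labels are empty or lie in $I$;
\item vertices in different sets and different patches are adjacent exactly when their labels cross.
\end{itemize}
Then, for some $i<m$, one patch contains $X_i\cup X_m$, and $\sigma$ is constant on $X_i$ and on $X_m$, with distinct nonempty values.
\end{lemma}
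\begin{proof}
We use induction on $m$. The \emph{position} of a vertex of $X_0\cup X_m$ is its end in $I$. Vertices $a\in X_0$ and $b\in X_m$ lie in one patch exactly when their positions coincide. Otherwise they are adjacent exactly when the position of $a$ is the larger one.

Suppose first that $X_0,X_m$ is not homogeneous, and let $q$ be the largest position. By (E1), both sets have vertices at $q$. If just one of them has a vertex before $q$, then (E1) is violated, and if both do, then (E2) is. So all positions equal $q$. The patch of $q$ has one point in $L$ and one in $R$, and $i=0$ works.

Now let $X_0,X_m$ be homogeneous. We may assume that there are no edges between them. Otherwise reverse $I$ and complement this pair, which preserves the hypotheses. Let $q$ be the largest position in $X_0$, and let $J_0$ be its patch. This patch has a point $l_0\in L$. All positions in $X_m$ are at least $q$.

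Let $j$ be the largest index for which $X_j$ has an edge to $X_0$, so that $1\le j<m$. Every $v\in X_i$ with $j\le i<m$ starts a path through $X_{i+1},\dots,X_m$. Let $v^+$ be the first vertex after $v$ on such a path that has a nonempty label. A vertex with an empty label has neighbors in other sets only inside its patch. So $v^+$ crosses $v$ or lies in the patch of $v$.

\emph{All ends of $X_{j+1},\dots,X_m$ are at least $q$.} Otherwise take $v\in X_i$ with an end $l<q$, where $i>j$ is as large as possible. Then $i<m$. Let $r$ be the other end of $v$. If $r>q$, then $v\notin J_0$, since $l_0,l,q,r$ are four points. So $v$ has a neighbor in $X_0$, contrary to $i>j$. Thus $r\le q$. The ends of $v^+$ are at least $q$, so $v^+$ does not cross $v$. Hence their labels lie in one patch and share $q$. This patch is $J_0$, and together with $l_0$ it has four points, a contradiction.

Consider $v\in X_j$ and a neighbor $a\in X_0$ of it. If $\sigma(v)$ is empty, then $a$, $v$ and $v^+$ lie in one patch. The labels of $a$ and $v^+$ can share only $q$, so $v\in J_0$. In this case give $v$ the new label $\{l_0,q\}$. Otherwise $\sigma(v)=\{l,r\}$ with $l<r$. This label crosses or meets each of $\sigma(a)$ and $\sigma(v^+)$, so $l\le q\le r$. If $l=q$, give $v$ the new label $\{l_0,r\}$.

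These changes do not affect crossings with the vertices of $X_{j+1},\dots,X_m$ outside $J_0$. Move the points of $I$ before $q$ into $L$. Then $X_j,\dots,X_m$ satisfy the hypotheses, and induction gives an index $i\ge j$.

We are done unless $i=j$ and some label was changed. In that case $X_j\cup X_m\subseteq J_0$, so the points of $J_0$ are $l_0$, $q$ and a point of $R$. Hence all the original labels in $X_j$ were empty. Every vertex of $X_0$ has a neighbor in $X_j$, so $X_0\subseteq J_0$, and $i=0$ works.
\end{proof}

\begin{lemma}\label{lem:plain}
Let $C$ be a connected union of plain classes, and let $X$ be one of them. Let $J$ be a patch meeting all classes of $C$ if there is one, and any patch meeting $X$ otherwise. Take any model on $C$ and any set $S$ visible on $C$ for which $X$ is long. Then
\begin{itemize}
\item[$(1)$] every arc of $S$ that contains an end of $C$ contains an end of $C\cap J$;
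\item[$(2)$] every patch meeting $C$ contains a vertex of $C$ with a nonempty label.
\end{itemize}
\end{lemma}
\begin{proof}
Add $\ip{c(u)}{c(v)}$ to the adjacency on $C$. This is a flip, so equitability and links are preserved. Adjacency between different patches is now crossing. Along a chain of linked classes, any vertex extends to a path in both directions. A path to $X$ cannot leave a patch at a vertex with an empty label, which proves (2).

Successive nonempty labels on a path cross or share a point. So if one of them lies in an arc of $S$, the other has an end there. It follows that every end of $C$ lies in an arc belonging to the type of a long class. This proves (1) if all long classes have the same type, or if $J$ meets all classes. It remains to show that some patch meets all classes whenever two long classes have different types.

Take a chain $X_0,\dots,X_m$ of distinct linked classes in which $X_0,X_m$ are long of different types and the others are short. The two types share an arc. For $m=1$, disjoint types would give different patches and constant crossing, hence a homogeneous pair. For $m>1$, apply the observation on successive labels to a path along the chain. If its inner labels are all empty, its first and last labels share a point.

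So the types are $\{L,I\}$ and $\{I,R\}$. The same observation shows that all nonempty labels of the inner classes lie in $I$. Arrange these arcs on a line as $L<I<R$, complementing the pair $X_0,X_m$ if necessary. Lemma~\ref{lem:chain} gives a patch $J'$ containing two classes with distinct constant nonempty labels.

Let $Y$ be a class of $C$ disjoint from $J'$. By (E1), it is homogeneous to both of these classes. Every label in $J'$ is a sum modulo $2$ of their labels, and crossing is additive. So every vertex of $C\cap J'$ is homogeneous to $Y$. Hence $Y$ is linked to no class that meets $J'$. As $C$ is connected, there is no such $Y$.
\end{proof}

\section{Cells in a chord model}\label{sec:cells}

\subsection{Mixed classes}

\begin{lemma}\label{lem:mixed}
There is $M=2^{O(p)}$ with the following property. In a model on $Z$, let a clean arc $H$ be divided by gaps into subarcs. Then there are at most $M$ subarcs $I$ for which some mixed class in $Z$ is odd on both $I$ and $H$.
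\end{lemma}
\begin{proof}
The points of $Q$ divide the complement of $H$ into arcs $S_1,\dots,S_k$, in this order. Here $S_1$ and $S_k$ are the remaining parts of the sector containing $H$.

Let $X$ be a mixed class that is odd on $H$. Its vertices lie in unmarked patches. By Lemma~\ref{lem:marks}(1), those with an end in the same $S_j$ have the same weight. So $X$ has ends in at least two of the $S_j$. We choose the first or the last index $j$ that occurs, so that the following holds. If $X_1$ is the set of vertices of $X$ with an end in $S_j$, and $c$ is their weight, then $\ip{c}{c(v)}$ has a constant value $\beta$ on $X_2=X\setminus X_1$.

If $1$ or $k$ occurs, take it as $j$. Then $c$ is tame by Lemma~\ref{lem:marks}(2). Otherwise let $j$ be the first index. Step~3 provides $u\in T_0$ of weight $c$, with one end in $S_j$ and the other in $S_1\cup S_k$. It crosses all vertices of $X_2$ or none, and it is homogeneous to $X$. So \eqref{eq:model} gives the claim.

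Suppose that two classes $X,X'$, belonging to different subarcs, have the same $j$, $c$ and $\beta$, and that $j$ is first for both or last for both. Any pair of vertices in $X_1\times X_2'$ or in $X_2\times X_1'$ has four distinct ends, so its vertices lie in different patches. The labels cross throughout one of these products and nowhere in the other. The weight term equals $\beta$ on both. This contradicts (E2), possibly with $X$ and $X'$ exchanged. Hence $M=4(|Q|+1)2^p$ suffices.
\end{proof}

\subsection{Active arcs}
Let $S$ be visible on $Z$. An arc of $S$ is \df{active} if it contains exactly one end of some vertex of $Z$.

\begin{lemma}\label{lem:active}
There is $K_1=2^{O(p)}$ such that, in any model on a cell $Z$, any set $S$ visible on $Z$ has at most $K_1$ active arcs.
\end{lemma}
\begin{proof}
Put $N=3M+1$ and $n=(N+2)(35N+10)$. We assume that there are more than $K_1$ active arcs and derive a contradiction. The value of $K_1$ is determined by the first two steps.

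\emph{Step 1: many arcs carry plain classes.} Suppose that five arcs have the same sum $\delta$ of the offsets of their two gaps. Every vertex has no end in at least three of them. Taking the majority in \eqref{eq:visible} shows that $\ip{\delta}{c(v)}$ is constant on the classes in $Z$. Therefore $\chi_I$ is constant on these classes for all but at most $4\cdot2^p$ arcs $I$.

Call an arc \emph{good} if it has this property and is clean. The good arcs form $2^{O(p)}$ maximal runs. Let $I$ be an active arc in a run $H$. Then some class is odd on $I$. If this class is even on $H$, its vertices are local, so it is plain. By Lemma~\ref{lem:mixed}, all but $2^{O(p)}$ active arcs are thus good and have a plain class that is odd on them.

\emph{Step 2: a uniform family.} For each such arc $I_a$, fix such a class, and let $C_a$ be the maximal connected union of plain classes containing it. Let $J_a$ be the patch specified in Lemma~\ref{lem:plain}. The ends of $C_a\cap J_a$ are the \emph{anchors} $t^a_1,\dots,t^a_k$, where $k\in\{2,3\}$ and $t^a_1\in I_a$. Since $I_a$ is clean, $J_a$ is unmarked. For $i\ge2$, choose $g^a_i\subseteq C_a\cap J_a$ whose labels have symmetric difference $\{t^a_1,t^a_i\}$.

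Each $J_a$ has points in at most two other arcs. So we can keep a fifth of the indices in such a way that $J_a$ has no point in $I_b$ for $b\ne a$. By Lemma~\ref{lem:plain}, $C_a$ then has no end in $I_b$. Hence the sets $C_a$ are distinct, and by maximality no class of one is linked to a class of another.

By the pigeonhole principle and the Erd\H{o}s--Szekeres theorem, a suitable $K_1=2^{O(p)}$ leaves indices $1,\dots,n$ such that
\begin{itemize}
\item the number $k$, the weights $c(g^a_i)$, and the offset of the initial gap of $I_a$ do not depend on $a$;
\item for each $i$, the points $t^1_i,\dots,t^n_i$ lie in one clean arc, in monotone order.
\end{itemize}

\emph{Step 3: each $C_a$ stays near its anchors.} Let $3\le a\le n-2$. Apply Lemma~\ref{lem:split} to $C_a$, splitting $t^b_i$ by means of $g^b_i$ for $2\le i\le k$ and $b=a\pm(i-1)$. Consider the arcs of the enlarged set of gaps that contain an anchor of $a$. Let $P_a$ be the set of points in these arcs, where a split point is counted if one of its halves is there. Now undo these splittings.

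By Lemma~\ref{lem:plain}, all ends of $C_a$ lie in $P_a$. Moreover,
\begin{equation}\label{eq:near}
P_a\subseteq I_a\cup\bigcup_{i=2}^k[t^{a-2}_i,t^{a+2}_i],\qquad P_a\cap I_b=\varnothing\quad(b\ne a).
\end{equation}
In particular, a point belongs to at most $11$ of the sets $P_a$. We also have:
\begin{itemize}
\item[$(*)$] If $v\in Z\setminus C_a$ is not homogeneous to some class $Y$ of $C_a$, then either $v$ has an end in $P_a$, or $\sigma(v)$ is empty and the patch of $v$ has a point in $P_a$.
\end{itemize}
If the patch of $v$ meets $C_a$, this follows from Lemma~\ref{lem:plain}(2). Otherwise, suppose that $v$ has no end in $P_a$. The vertices of $Y$ have one type with respect to the enlarged set of gaps, so $v$ crosses all of them or none. They also have one weight, so $v$ is homogeneous to $Y$. This proves $(*)$.

\emph{Step 4: too many mixed classes.} Since $Z$ is connected, some class $X_a$ outside $C_a$ is linked to a class of $C_a$. It is mixed, by the maximality of $C_a$. By (E1), statement $(*)$ applies to each of its vertices.

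Say that $a$ \emph{forbids} $b$, where $b\ne a$ and $3\le b\le n-2$, if $X_a$ is linked to a class of $C_b$ or has an end in $I_b$. Fix $v\in X_a$. In the first case, the patch of $v$ has a point in $P_b$, which happens for at most $33$ indices $b$. In the second case, $(*)$ and \eqref{eq:near} show that some vertex of $X_a$ has exactly one end in $I_b$. Since $I_b$ is good, so does $v$. Thus $a$ forbids at most $35$ indices.

Choose a set $\mathcal A$ of $N$ indices that leaves $N+1$ blocks of at least $35N+6$ consecutive indices in $[3,n-2]$. In each block choose two indices that are forbidden by no $a\in\mathcal A$ and have distance at least $3$ from $\mathcal A$. Put
\[
Z'=\bigcup_{a\in\mathcal A}(C_a\cup X_a).
\]
For the first chosen index $b$ of each block, take the initial gap of $I_b$, and split $t^b_2$. If $k=3$, split $t^b_3$ for the second chosen index $b$. Lemma~\ref{lem:split} applies to $Z'$ and to all these splittings.

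For each $i\le k$, we obtain $N+1$ gaps with equal offsets. They divide a clean arc $H_i$ into subarcs $H_{i,a}$, $a\in\mathcal A$. Each class in $Z'$ is even or odd on each subarc. By \eqref{eq:near}, the set $P_a$ lies in $\bigcup_iH_{i,a}$.

If $X_a$ were even on every $H_{i,a}$, then $(*)$ would make all its vertices local, and $X_a$ would be plain. So $X_a$ is odd on some $H_{i,a}$. It is then odd on $H_i$ too, since otherwise each of its vertices would have both ends in $H_i$ and again be local. Lemma~\ref{lem:mixed} now gives $N\le3M$, a contradiction.
\end{proof}

\subsection{Separating a cell}
We return to the original model of $G$. Two patches are \df{neighbors} if they own consecutive points. For a union $U$ of patches, let $\partial U$ be the number of spaces between consecutive points that have a point of $U$ on exactly one side. The crossing of $u\in U$ with a vertex outside $U$ depends linearly on the parities of $\sigma(u)$ in the maximal runs of points of $U$. Hence
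\begin{equation}\label{eq:rank}
\rho(U)\le\partial U+p .
\end{equation}

\begin{proposition}\label{prop:cell}
There is $K=2^{O(p)}$ with the following property. Let $Z$ be a nontrivial cell. Let $U$ be the union of a component of the neighbor graph on the patches that have points and are disjoint from $Z$. Then one of the following holds:
\begin{itemize}
\item[$(1)$] $\rho(Z\cup J)\le p+2$ for some patch $J$;
\item[$(2)$] $\rho(Z)\le7p$;
\item[$(3)$] $\partial U\le K$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $S$ consist of one gap in each space next to a point of $U$. This set is visible on $Z$. Indeed, moving a gap across a point of $U$ changes no parity on $Z$. If $s,t$ are next to the two ends of $u\in U$, then $\chi_{st}(v)+\ip{c(u)}{c(v)}=A(u,v)$ is constant on the classes in $Z$. Such moves connect all gaps of $S$.

Let $\mathcal J$ be the set of unmarked patches outside $U$ that have a neighbor in $U$. They all meet $Z$, and $\partial U\le6(|\mathcal J|+|T_0|)$.

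Suppose that all labels in $J\cap Z$ are empty for some $J\in\mathcal J$. These vertices have tame weights, so they are homogeneous to every class disjoint from $J$. By connectivity, every class in $Z$ meets $J$. Outside $Z\cup J$, each row of $Z$ therefore equals a row of $J$, and (1) holds.

Otherwise, for each $J\in\mathcal J$ we find a visible gap next to an end of $J\cap Z$. Let $o$ be a point of $J$ next to a gap of $S$. If $o$ is an end of $Z$, this gap will do. If not, some $u\in J\setminus Z$ has a label $\{o,q\}$, and $q$ is an end of $Z$. Split $q$ by Lemma~\ref{lem:split} and add the new gap to $S$. In the resulting model on $Z$, at least $|\mathcal J|/2$ arcs contain ends of $Z$.

If $|\mathcal J|\le2(K_1+3|T_0|+6)$, then (3) holds. Otherwise Lemma~\ref{lem:active} gives seven arcs that are clean, are not active, and contain ends of $Z$. For such an arc $I$, let $Z_I$ consist of the vertices of $Z$ whose patch owns an end of $Z$ in $I$. As $I$ is not active, all nonempty labels of $Z_I$ lie in $I$, and no other vertex of $Z$ has an end there. The weights in $Z_I$ are tame. So its vertices are homogeneous to every class in $Z$ disjoint from $Z_I$. By connectivity, each class $X$ in $Z$ contains a vertex $v_{X,I}\in Z_I$.

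Let $u\notin Z$. Each point of its patch lies in one arc, or in two if it was split. So some $I$ among the seven contains no point of this patch and no half of one. For this $I$, the constant value of $A(u,\cdot)$ on each class $X$ in $Z$ is $\ip{c(u)}{c(v_{X,I})}$. Thus the columns of $A[Z,V\setminus Z]$ lie in seven spaces of dimension at most $p$, and (2) holds.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We first prove a local form of the result. Its hypothesis asks for a chord model only around sets that no cut of small rank balances.

\begin{maintheorem}\label{th:local}
Suppose that for every $W\subseteq V$ with $|W|\ge2$, the graph $G$ has either a $W$-balanced set of cut-rank at most $q$, or a chord model of rank $p$ in which each patch contains fewer than $|W|/3$ vertices of $W$. Then $G$, with any vertex coloring, has WL-dimension at most $O(q)+2^{O(p)}$.
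\end{maintheorem}
\begin{proof}
Put $\theta=\max\{q,K+p+6\}$. By Proposition~\ref{prop:game}, it suffices to show that $G$ is $m$-reducible with $m=2\theta+2^{O(p)}$. Let $W\subseteq V$. If $|W|\le1$, then $Y=V$ serves for every cell, so assume $|W|\ge2$.

Suppose that some $W$-balanced set $Y$ has cut-rank at most $\theta$. Let $T$ be a split pair for it. By Lemma~\ref{lem:hull}, every cell lies in $Y^+$ or in its complement, and both sets are as required.

Now suppose that there is no such set, and take the chord model, with unused points deleted. Call a set \emph{light} if it contains fewer than $|W|/3$ vertices of $W$. If $\rho(Y)\le\theta$, then $Y$ or its complement is light. In particular, a union of two light sets is light whenever its cut-rank is at most $\theta$. Adding patches one at a time and using \eqref{eq:rank}, we see that the union of all patches without points is light.

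Number the points around the circle. Let $U_i$ be the union of the patches that own one of the first $i$ points. Let $\kappa_i$ be the minimum of $\partial U$ over the light unions of patches $U\supseteq U_i$, or $\infty$ if there are none. Then $\kappa_0=0$, and the last $\kappa_i$ is infinite. If $\kappa_i\le K$, then adding one patch shows that $\kappa_{i+1}\le K+6$. So there is an index $i$ with
\[
K<\kappa_i\le K+6 .
\]
Let $Y$ attain this minimum. Let $T$ consist of a split pair for $Y$ and the set $T_0$ of Section~\ref{sec:plain}.

Let $Z$ be a nontrivial cell of an equitable partition with the vertices of $W\cup T$ as singletons. The set $Y^+$ of Lemma~\ref{lem:hull} is light and has cut-rank at most $\theta$. So we are done if $Z\subseteq Y^+$. Otherwise $Z$ is disjoint from $Y^+$, and hence from $U_i$. The patches of $U_i$ are connected in the neighbor graph, so $U_i$ lies in a set $U$ as in Proposition~\ref{prop:cell}.

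In cases (1) and (2) of that proposition, the set $Z\cup J$ or $Z$ is light, because $Z\cap W=\varnothing$. In case (3), the set $U$ is not light, because $\partial U<\kappa_i$. Its cut-rank is at most $\theta$, so its complement is light, and the complement contains $Z$. In every case, $Z$ lies in a light set of cut-rank at most $m$.
\end{proof}

It remains to deduce Theorem~\ref{th:main}. Let $G$ have chord width at most $p$ and at least three vertices, and take a tree as in Definition~\ref{def:model}. Each edge of the tree defines a cut of rank at most $p+2$.

Let $|W|\ge2$, and suppose that none of these cuts is $W$-balanced. Direct each edge towards the side that contains more than $2|W|/3$ vertices of $W$. Some node has no outgoing edge, and it is not a leaf because $|W|\ge2$. Every patch of the chord model at this node contains fewer than $|W|/3$ vertices of $W$. So Theorem~\ref{th:local} applies with $q=p+2$, which proves Theorem~\ref{th:main}. Corollary~\ref{cor:main} follows by Proposition~\ref{prop:width}. \qed

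\end{document}
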